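\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage[comma,authoryear,square,sort]{natbib}

\newcommand{\caveat}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP/poly}}}
\newcommand{\BP}{\textsc{Biclique Partition}}
\newcommand{\WECP}{\textsc{Weighted Edge Clique Partition}}
\newcommand{\SUSC}{\textsc{Small Universe Set Cover}}
\newcommand{\SUSAT}{\textsc{Small Universe Satisfiability}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rkbin}{\rk_{01}}
\newcommand{\rkbool}{\rk_{\vee}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{reductionrule}{Reduction rule}

\newcommand{\problembox}[4]{%
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
#1\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4
\end{minipage}}\end{center}}

\begin{document}

\title{Kernelization Complexity of Biclique Partition and Weighted Clique Partition Problems}
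\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \BP{} problem asks whether the edges of a bipartite graph can be split into at most $k$ complete bipartite subgraphs. Equivalently, it asks whether a $0/1$ matrix has binary rank at most $k$. A kernel of exponential size has been known since 2009, and polynomial kernels were ruled out for the covering version in 2016. For partitions the question has remained open. We resolve it.

We prove that \BP{} has no polynomial kernel unless \caveat, even for matrices with only $k+2$ columns. The same holds for the nonnegative rank of $0/1$ matrices, and both problems are $\mathsf{MK}[2]$-hard. If $k$ exceeds the real rank by at most a constant, however, \BP{} has a polynomial kernel, and the degree of the polynomial must grow with that constant. We also give a kernel with $O(k^3)$ vertices for the symmetric counterpart of the problem, \WECP, for which the previous bounds were exponential.
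\end{abstract}

\keywords{Biclique partition, binary rank, nonnegative rank, clique decomposition, kernelization, parameterized complexity}

\section{Introduction}

Many tasks in combinatorics and data analysis come down to writing a matrix as a sum of a few simple blocks. If the matrix has entries $0$ and $1$ and the blocks are all-ones submatrices, the least number of blocks is the \emph{binary rank}. It equals the number of bicliques needed to partition the edges of the associated bipartite graph \citep{GPJL91}, and its logarithm is the unambiguous communication complexity of the matrix \citep{Yan91}. The survey of \citet{Par26} describes these connections.

The decision problem, \BP, is NP-complete \citep{JR93}. \citet{FMPS09} gave it a kernel with at most $2^k$ rows and $2^k$ columns, where $k$ is the number of bicliques. A theorem of \citet{KW22} bounds the number of entries of this kernel by $(k+1)2^k$; see \citep[Section~7.1]{Par26}. \citet{CIK16} solved the problem in time $2^{O(k^2)}$ plus a polynomial. They also showed that \textsc{Biclique Cover}, where the blocks may overlap, has no kernel of size $2^{o(k)}$ unless $\mathsf{P}=\mathsf{NP}$. That proof rests on NP-hardness for logarithmic $k$. It is therefore unlikely to extend to partitions, which can be found in quasi-polynomial time for such $k$. Whether \BP{} has a polynomial kernel was left open.

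The corresponding problems for cliques do not suggest an answer. \textsc{Edge Clique Cover} has no polynomial kernel unless \caveat{} \citep{CKPPW14}, whereas \textsc{Edge Clique Partition} has one with $k^2$ vertices \citep{MR08}. In \WECP, every edge must lie in a prescribed number of the $k$ cliques. \citet{FIR20} compressed this problem to $4^k$ vertices. \citet{CGIPS21} introduced a variant with weighted cliques to find modules in gene co-expression networks, and \citet{JMS23} reduced that variant to $k2^k$ vertices.

\subsection{Our Methodology}

Our lower bounds start from a small-universe problem, as \citet{DMN16} did for the \textsc{Possible Winner} problem in voting. They reduce from \SUSC{} \citep{DLS14} and let the parameter, the number of candidates, depend on the universe alone. Each of the possibly exponentially many sets becomes a partial vote, which the parameter does not count. Additional complete votes then remove all slack, so that a partial vote can be usefully completed in very few ways.

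Our matrices have a similar division of labour. The columns and the budget depend only on the universe. The sets are described by rows, which cost nothing. A fixed collection of \emph{pivot rows} resembles the complete votes: it uses up the whole budget and leaves little freedom in the choice of each biclique. The new ingredient is a \emph{switch} on four columns, which lets a row be decomposed in two different ways. The slack is removed by the standard fooling set argument \citep{KN97}.

For the upper bounds, we express the solvability of a row by polynomials of low degree and keep only a linearly independent set of rows. This sparsification technique is due to \citet{JP19}. In their setting the polynomials are part of the input. Here they depend on the unknown solution, so we preserve all polynomials of the given degree at once. The algorithms of \citet{CIK16} and \citet{FIR20} already exploit the fact that a few basis rows control the remaining ones.

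\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is that \BP{} has no polynomial kernel unless \caveat. The result holds for compressions into any language and for matrices with $k+2$ columns. The reduction separates binary rank at most $k$ from Boolean rank above $k$, so it also applies to the nonnegative rank. It shows in addition that these problems are hard for the class $\mathsf{MK}[2]$ of \citet{HKSWW15}, which is evidence against polynomial Turing kernels. Without any complexity assumption, it shows that a kernel which only deletes rows and columns needs $2^{\Omega(k)}$ rows (Corollary~\ref{cor:sub}).

We then show that the hardness comes from the distance $\delta$ between $k$ and the real rank. For every fixed $\delta$ there is a polynomial kernel (Theorem~\ref{thm:excess-upper}). For $\delta=0$, where the problem is already NP-hard, the kernel has $O(k^2)$ rows and columns. For $\delta\ge2$, no kernel has size $O(k^{\delta+1-\varepsilon})$ unless \caveat{} (Theorem~\ref{thm:excess-lower}). Our upper and lower bounds on the exponent do not match.

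Finally, we give a kernel with $O(k^3)$ vertices for \WECP{} (Theorem~\ref{thm:wecp}). The same bound on the number of vertices holds for the variant with weighted cliques (Corollary~\ref{cor:ewcd}). To our knowledge, no subexponential bound was known for either problem. Thus, for $0/1$ matrices with inner dimension $k$, finding a factorization $XB$ is harder to preprocess than finding a symmetric factorization $BB^{\mathsf T}$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:kernels} the kernels.

\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$ and $\uplus$ for a union of disjoint sets. A row of a $0/1$ matrix $A$ is identified with the set of columns in which it has a $1$. A family $\BB$ of sets of columns is a \emph{cover basis} of $A$ if every row is a union of members of $\BB$. It is a \emph{partition basis} if every row is a union of pairwise disjoint members. We use four notions of rank.

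\begin{itemize}
\item \textbf{Real rank:} $\rk(A)$ is the rank of $A$ over the reals.
\item \textbf{Binary rank:} $\rkbin(A)$ is the least size of a partition basis. Equivalently, it is the least $k$ such that $A=XB$ for $0/1$ matrices $X$ and $B$ with inner dimension $k$. The rows of $B$ are the members of the basis, and each member forms a biclique with the rows that use it.
\item \textbf{Nonnegative rank:} $\rk_+(A)$ is the least $k$ such that $A=XB$ for nonnegative real matrices with inner dimension $k$.
\item \textbf{Boolean rank:} $\rkbool(A)$ is the least size of a cover basis.
\end{itemize}

In a nonnegative factorization, the supports of the rows of $B$ form a cover basis. Hence
\[
\rkbool(A)\le\rk_+(A)\le\rkbin(A)\qquad\text{and}\qquad\rk(A)\le\rkbin(A).
\]
The binary rank is invariant under transposition and does not increase when rows or columns are deleted. The two problems we study are the following.

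\problembox{\BP}{A $0/1$ matrix $A$ and an integer $k$.}{$k$}{Is $\rkbin(A)\le k$?}

\problembox{\WECP}{A graph $G$, positive integer edge weights $w$, and an integer $k$.}{$k$}{Is there a multiset of at most $k$ cliques such that every edge $e$ lies in exactly $w(e)$ of them?}

The \emph{excess} of an instance $(A,k)$ of \BP{} is $k-\rk(A)$. An instance with negative excess is a no-instance.

\paragraph*{Parameterized Complexity.} An instance of a parameterized problem is a pair $(x,k)$, and $k$ is called its parameter.

\begin{definition}[Compression and kernel]
A compression of size $g$ is a polynomial-time algorithm that maps each instance $(x,k)$ to an equivalent instance, of at most $g(k)$ bits, of some fixed problem. It is a kernel if that problem is the original one. It is polynomial if $g$ is a polynomial.
\end{definition}

A \emph{polynomial Turing kernel} is a polynomial-time algorithm that decides $(x,k)$ with the help of an oracle for instances of size polynomial in $k$.

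\begin{definition}[Polynomial parameter transformation \citep{BTY11}]
A polynomial parameter transformation (PPT) is a polynomial-time many-one reduction between parameterized problems in which the new parameter is bounded by a polynomial in the old one.
\end{definition}

A PPT followed by a polynomial compression is again a polynomial compression. Our conditional lower bounds rest on the following result.

\begin{theorem}[\citet{DvM14}]\label{thm:dvm}
Let $d\ge3$ and $\varepsilon>0$. Unless \caveat, the satisfiability problem for $d$-CNF formulas with $n$ variables has no compression of size $O(n^{d-\varepsilon})$.
\end{theorem}

\section{Hardness of Kernelization for the Biclique Partition Problem}\label{sec:hard}

Our reductions start from the second of the following two problems. The first is the one used by \citet{DMN16}.

\problembox{\SUSC}{A set $U$, a family $\mathcal F$ of subsets of $U$, and an integer $b$.}{$|U|+b$}{Do at most $b$ members of $\mathcal F$ cover $U$?}

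\problembox{\SUSAT}{A CNF formula with $n$ variables and clauses of any length.}{$n$}{Is the formula satisfiable?}

\citet{HKSWW15} showed that these problems are complete under PPTs for the classes $\mathsf{WK}[1]$ and $\mathsf{MK}[2]$, respectively, and that $\mathsf{WK}[1]\subseteq\mathsf{MK}[2]$. They conjectured that no $\mathsf{WK}[1]$-hard problem has a polynomial Turing kernel. We recall a transformation from the first problem to the second, since it shows how the sets become uncounted objects in our matrices.

\begin{lemma}\label{lem:cover}
There is a PPT from \SUSC{} to \SUSAT.
\end{lemma}

\begin{proof}
We may assume that $1\le b\le|U|$ and that $\mathcal F$ is nonempty and has no repeated set. Let $h=\lceil\log_2|\mathcal F|\rceil\le|U|$. List the sets, with repetitions, as $S_y$ for $y\in\{0,1\}^h$. For each $i\in[b]$, take a block $y_i$ of $h$ variables and a variable $c_{i,u}$ for every $u\in U$. Add the clause $c_{1,u}\vee\dots\vee c_{b,u}$ for every $u$. For every $i$, every $y$ and every $u\notin S_y$, add the clause expressing that $y_i\ne y$ or $c_{i,u}$ is false. Values of the blocks extend to a satisfying assignment exactly when $S_{y_1},\dots,S_{y_b}$ cover $U$. The formula has at most $2b|U|$ variables.
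\qed\end{proof}

Two tools are common to all our constructions. The first removes the slack from the budget. We call rows $R_1,\dots,R_k$, together with columns $p_t\in R_t$, \emph{pivot rows} with \emph{pivots} $p_t$ if there is no pair $t\ne t'$ with $p_t\in R_{t'}$ and $p_{t'}\in R_t$.

\begin{lemma}\label{lem:pivot}
Suppose that $A$ has $k$ pivot rows, and let $\BB$ be a cover basis of $A$ with at most $k$ members. Then $\BB=\{B_1,\dots,B_k\}$, where $p_t\in B_t\subseteq R_t$ for every $t$.
\end{lemma}

\begin{proof}
Since $R_t$ is a union of members, some member $B_t$ satisfies $p_t\in B_t\subseteq R_t$. If $B_t=B_{t'}$, then $p_t\in R_{t'}$ and $p_{t'}\in R_t$, so $t=t'$. These $k$ members are therefore distinct, and there are no others.
\qed\end{proof}

We will use the lemma in two ways. A column can belong to $B_t$ only if it belongs to $R_t$. A row can contain $B_t$ only if it contains $p_t$.

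The second tool is the switch. Let $Q=\{a_1,a_2,a_3,a_4\}$ be four new columns, and let $X$ be a set of other columns. The \emph{switch on $Q$ with load $X$} consists of the four sets
\[
L_1=\{a_1,a_2\}\cup X,\quad L_2=\{a_2,a_3\},\quad L_3=\{a_3,a_4\},\quad L_4=\{a_4,a_1\}.
\]
They can cover $Q$ with or without the load:
\begin{equation}\label{eq:switch}
Q\cup X=L_1\uplus L_3,\qquad Q=L_2\uplus L_4.
\end{equation}
We call the first decomposition \emph{on} and the second \emph{off}. When the sets of a switch are rows, the pivot of $L_i$ is $a_i$. The pivot condition holds within the switch, because the only other pivot of the switch in $L_i$ is $a_{i+1}$, and $a_i\notin L_{i+1}$ (indices modulo $4$).

\subsection{Binary Rank and Nonnegative Rank}

\begin{theorem}\label{thm:main}
Given a CNF formula $\varphi$ with $n$ variables, one can compute in polynomial time a $0/1$ matrix $A$ with $k+2$ columns, where $k=8n+4$, such that
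\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\rkbin(A)\le k$;
\item if $\varphi$ is unsatisfiable, then $\rkbool(A)>k$.
\end{enumerate}
Consequently, \BP{} has no polynomial compression, and in particular no polynomial kernel, unless \caveat.
\end{theorem}

\begin{proof}
We regard each clause as a set of literals. The matrix is defined as follows.

\paragraph*{Columns.} There are two columns $z$ and $u$, a set $Q_0=\{a^0_1,\dots,a^0_4\}$, and a set $Q_\ell=\{a^\ell_1,\dots,a^\ell_4\}$ for each of the $2n$ literals $\ell$. This makes $8n+6$ columns.

\paragraph*{Pivot Rows.} We take the switch $L^0_1,\dots,L^0_4$ on $Q_0$ with load $\{u\}$. For each literal $\ell$, we take the switch $L^\ell_1,\dots,L^\ell_4$ on $Q_\ell$ with load $\{z,u\}\cup Q_0$.

These are $k$ rows. No row outside the switch of a literal $\ell$ contains a column of $Q_\ell$. Of any two different switches, at least one belongs to a literal, so the pivot condition also holds between switches.

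\paragraph*{Test Rows.} For each variable $x$ and each clause $C$, we add the rows
\[
T_x=\{z,u\}\cup Q_x\cup Q_{\neg x}\qquad\text{and}\qquad T_C=\{z\}\cup\bigcup_{\ell\in C}Q_\ell .
\]

For the forward direction, fix a satisfying assignment. Let $\BB$ consist of the switch on $Q_0$ with load $\{u\}$ and, for each literal $\ell$, the switch on $Q_\ell$ with load
\[
\{z\}\ \text{ if $\ell$ is true},\qquad\{z,u\}\ \text{ if $\ell$ is false}.
\]
Then $|\BB|=k$. We use (\ref{eq:switch}) to decompose every row that is not itself a member of $\BB$.
\begin{itemize}
\item If $\ell$ is true, then $L^\ell_1=\{a^\ell_1,a^\ell_2,z\}\uplus L^0_1\uplus L^0_3$.
\item If $\ell$ is false, then $L^\ell_1=\{a^\ell_1,a^\ell_2,z,u\}\uplus L^0_2\uplus L^0_4$.
\item For $T_x$, turn on the switch of the false literal among $x$ and $\neg x$, and turn off the switch of the true one.
\item For $T_C$, turn on the switch of one true literal of $C$, and turn off the switches of all other literals of $C$.
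\end{itemize}
Hence $\BB$ is a partition basis, and $\rkbin(A)\le k$.

For the reverse direction, let $\BB$ be a cover basis with at most $k$ members. By Lemma~\ref{lem:pivot}, it has exactly one member for each pivot row. Let $B_0$ be the member for $L^0_1$, and let $B_\ell$ be the member for $L^\ell_1$. Then $a^0_1\in B_0$ and $a^\ell_1\in B_\ell$. Only the sets $B_\ell$ can contain $z$, and only these sets and $B_0$ can contain $u$. Call a literal $\ell$ \emph{free} if $u\notin B_\ell$.

Consider a variable $x$. Some member of $\BB$ contains $u$ and lies inside $T_x$. It is not $B_0$, because $a^0_1\notin T_x$. It is therefore $B_\ell$ for some literal $\ell$ with $a^\ell_1\in T_x$, that is, for $\ell\in\{x,\neg x\}$. So $x$ and $\neg x$ are not both free. It follows that some assignment makes all free literals true.

Now consider a clause $C$. Some member $B_\ell$ contains $z$ and lies inside $T_C$. Since $a^\ell_1\in T_C$, we have $\ell\in C$. Since $u\notin T_C$, the literal $\ell$ is free. The assignment therefore satisfies every clause. This proves the second item.

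As $\rkbool(A)\le\rkbin(A)$, the formula is satisfiable if and only if $\rkbin(A)\le k$. A compression of size $O(k^c)$ for \BP{} would thus compress $d$-CNF formulas to size $O(n^c)$ for every $d$. For $d>\max\{c,2\}$, Theorem~\ref{thm:dvm} gives \caveat.
\qed\end{proof}

The two items of the theorem enclose every notion of rank that lies between the Boolean and the binary rank.

\begin{corollary}\label{cor:sandwich}
Let $f$ satisfy $\rkbool(A)\le f(A)\le\rkbin(A)$ for all $0/1$ matrices $A$. Deciding whether $f(A)\le k$, parameterized by $k$, is $\mathsf{MK}[2]$-hard and has no polynomial compression unless \caveat. This applies in particular to the binary rank and the nonnegative rank.
\end{corollary}

Together with Lemma~\ref{lem:cover}, this shows that a polynomial Turing kernel for \BP{} would yield one for \SUSC.

The known exponential kernel deletes zero and repeated rows and columns. No rule that only deletes rows and columns can do much better.

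\begin{corollary}\label{cor:sub}
For every $n\ge1$ and $k=8n+4$, there is a matrix of binary rank greater than $k$ in which every submatrix of binary rank greater than $k$ has at least $2^n$ rows.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the formula consisting of all $2^n$ clauses that contain exactly one literal of each variable. This formula is unsatisfiable, and removing any clause makes it satisfiable. Removing a clause $C$ removes only the row $T_C$ from the matrix. Hence every submatrix that omits some $T_C$ has binary rank at most $k$.
\qed\end{proof}

\subsection{Budgets Close to the Real Rank}

The preceding construction uses a switch for every literal, and its excess grows with $n$. We now let many literals share their switches. This keeps the excess bounded, but the reverse direction will need the basis to be a partition basis.

\begin{theorem}\label{thm:excess-lower}
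Let $\delta\ge2$ be an integer and let $\varepsilon>0$. Unless \caveat, \BP{} on instances of excess at most $\delta$ has no compression of size $O(k^{\delta+1-\varepsilon})$.
\end{theorem}

\begin{proof}
Let $d=\delta+1$, and take a $d$-CNF formula with $n$ variables. Make $d$ copies $x^1,\dots,x^d$ of every variable $x$. In each clause, let the $j$th literal use the $j$th copy of its variable. Add the clauses $\neg x^j\vee x^{j'}$ for all $j\ne j'$. The resulting formula $\varphi$ is satisfiable exactly when the original one is. Its $N=dn$ variables fall into $d$ groups according to their superscript, and no clause has two literals from one group. We write $j(\ell)$ for the group of a literal $\ell$.

\paragraph*{Columns.} There is a column $z$, and a column $m_\ell$ for each literal $\ell$. For each $j\in[d]$, there is a column $s_j$ and there are two sets $P_j$ and $Q_j$ of four columns each.

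\paragraph*{Pivot Rows.} For each $j\in[d]$, we take the switch on $P_j$ with load $\{s_j\}$ and the switch on $Q_j$ with load $\{s_j,z\}$. For each literal $\ell$, we take the row
\[
R_\ell=\{m_\ell,s_{j(\ell)}\}\cup P_{j(\ell)}
\]
with pivot $m_\ell$. The budget is the number of these rows, $k=2N+8d$. The pivot condition holds because $m_\ell$ lies in no pivot row other than $R_\ell$, and no switch contains a pivot of another switch.

\paragraph*{Test Rows.} For each variable $x$ of $\varphi$ and each clause $C$, we add the rows
\[
T_x=\{m_x,m_{\neg x},s_{j(x)}\},\qquad
T_C=\{z\}\cup\bigcup_{\ell\in C}\bigl(\{m_\ell,s_{j(\ell)}\}\cup P_{j(\ell)}\cup Q_{j(\ell)}\bigr).
\]

We first bound the excess. By (\ref{eq:switch}), the load of a switch equals $L_1+L_3-L_2-L_4$ as a vector. The row space therefore contains the unit vectors of all columns $s_j$ and of $z$. It also contains each $P_j=L_2+L_4$, and hence the unit vectors of all columns $m_\ell$. The rows $L_2,L_3,L_4$ of the $2d$ switches are linearly independent and vanish on all of those columns. Thus
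\[
\rk(A)\ge d+1+2N+6d=k-\delta .
\]

For the forward direction, fix a satisfying assignment. Let $\BB$ consist of the $8d$ switch rows, the set $\{m_\ell\}$ for each true literal, and the set $\{m_\ell,s_{j(\ell)}\}$ for each false literal. The row $T_x$ is the disjoint union of the sets of $x$ and $\neg x$. The row $R_\ell$ is formed by the set of $\ell$ and the switch on $P_{j(\ell)}$, which is turned on exactly when $\ell$ is true. For $T_C$, choose a true literal $\ell^*\in C$. For every $\ell\in C$, use the set of $\ell$ and set the two switches of its group as follows.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Literal & Switch on $P_{j(\ell)}$ & Switch on $Q_{j(\ell)}$\\\hline
$\ell=\ell^*$ & off & on\\
$\ell$ is true and $\ell\ne\ell^*$ & on & off\\
$\ell$ is false & off & off\\\hline
\end{tabular}
\end{center}

The literals of $C$ belong to different groups, so every column of $T_C$ is covered exactly once. Hence $\rkbin(A)\le k$.

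For the reverse direction, let $\BB$ be a partition basis with at most $k$ members, indexed as in Lemma~\ref{lem:pivot}. Let $B_\ell$ be the member for $R_\ell$. It is the only member that contains $m_\ell$. Call $\ell$ \emph{free} if $s_{j(\ell)}\notin B_\ell$. The only pivots in $T_x$ are $m_x$ and $m_{\neg x}$, so $s_{j(x)}$ lies in $B_x$ or in $B_{\neg x}$. Thus $x$ and $\neg x$ are not both free, and some assignment makes all free literals true.

Let $Z_j$ be the member for the row $L_1=\{a_1,a_2,s_j,z\}$ of the switch on $Q_j$. The only pivots in this row are $a_1$ and $a_2$, and the member with pivot $a_2$ is a subset of $\{a_2,a_3\}$. It follows that $Z_j$ contains both $s_j$ and $z$. No member other than $Z_1,\dots,Z_d$ contains $z$.

The decomposition of a row $T_C$ therefore uses some $Z_j$. Since $Z_j$ meets $Q_j$, the clause $C$ has a literal $\ell$ in group $j$. The decomposition must use $B_\ell$ to cover $m_\ell$. As $B_\ell$ is disjoint from $Z_j$, it does not contain $s_j$. So $\ell$ is free, and the assignment satisfies $C$.

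The reduction is thus correct, and $k=O(n)$ for fixed $d$. The result follows from Theorem~\ref{thm:dvm}.
\qed\end{proof}

A single switch is enough for NP-hardness.

\begin{proposition}\label{prop:zero}
\BP{} is NP-hard on instances of excess $0$.
\end{proposition}

\begin{proof}
We reduce from \textsc{One-in-Three 3SAT} without negations, which is NP-complete \citep[problem LO4]{GJ79}. Take a column $s$, a column $m_x$ for each of the $n$ variables, and a switch on a set $P$ with load $\{s\}$. Add the row $\{m_x,s\}\cup P$ with pivot $m_x$ for each variable $x$. For each clause $C$, add the row $\{s\}\cup\{m_x:x\in C\}$. Let $k=n+4$. As in the previous proof, the row space is spanned by $L_2,L_3,L_4$ and the unit vectors of $s$ and the $m_x$. The excess is therefore $0$.

Given a solution, a partition basis is formed by the switch, the sets $\{m_x,s\}$ for true $x$, and the sets $\{m_x\}$ for false $x$. Conversely, take a partition basis with at most $k$ members, and let $B_x$ be the member with pivot $m_x$. By Lemma~\ref{lem:pivot}, the row of a clause $C$ must be the disjoint union of the sets $B_x$ with $x\in C$. Exactly one of them contains $s$. Setting $x$ to true when $s\in B_x$ gives a solution.
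\qed\end{proof}

\section{Polynomial Kernels for Bounded Excess and Weighted Clique Partition}\label{sec:kernels}

The hard instances above depend on rows that have many candidate decompositions. Bounded excess limits the number of candidates, and this is enough for a polynomial kernel.

\begin{theorem}\label{thm:excess-upper}
Fix an integer $\delta\ge0$, and let $D=2^{\delta+1}$. On instances of excess at most $\delta$, \BP{} has a kernel that outputs a submatrix with at most $(k+1)^D$ rows and at most $(k+1)^D$ columns.
\end{theorem}

\begin{proof}
Let $\rho=\rk(A)$. If $\rho>k$, we reject. Otherwise, choose a set $J$ of $\rho$ columns that span the column space. Every vector $r$ in the row space is then a fixed linear function of its restriction $r_J$. For a row $r$, let $\Phi(r)$ be the vector of the values of all multilinear monomials of degree at most $D$ in the entries of $r_J$. It has at most $(k+1)^D$ coordinates.

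\begin{reductionrule}\label{rr:rows}
Choose rows whose vectors $\Phi(r)$ form a basis of the span of all these vectors, and delete the other rows.
\end{reductionrule}

For fixed $\delta$, Gaussian elimination carries out the rule in polynomial time. Since $\Phi(r)$ includes $r_J$, the retained rows span the row space of $A$. Deleting rows cannot increase the binary rank. It remains to show that a partition basis of the retained rows, with $k'\le k$ members $B_1,\dots,B_{k'}$, also generates the deleted rows.

Viewed as vectors, these members span a space that contains the row space of $A$. Choose $I\subseteq[k']$ such that the vectors $B_i$ with $i\in I$ form a basis of that space. Let $F=[k']\setminus I$. Then $|F|\le k-\rho\le\delta$. For every $y\in\{0,1\}^F$ and every $r$ in the row space, there are unique numbers $x^y_i(r)$ with
\[
r=\sum_{i\in F}y_iB_i+\sum_{i\in I}x^y_i(r)\,B_i .
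\]
Each $x^y_i$ is an affine function of $r_J$. If a sum of $0/1$ vectors is again a $0/1$ vector, then the summands have disjoint supports. A row $r$ is therefore a disjoint union of members if and only if, for some $y$, all the numbers $x^y_i(r)$ lie in $\{0,1\}$.

Suppose that a deleted row $r^*$ is not such a union. For every $y$, choose $i(y)\in I$ with $x^y_{i(y)}(r^*)\notin\{0,1\}$, and put
\[
p(r)=\prod_{y\in\{0,1\}^F}x^y_{i(y)}(r)\,\bigl(x^y_{i(y)}(r)-1\bigr).
\]
This is a polynomial of degree at most $D$ in $r_J$. On $0/1$ vectors it agrees with a multilinear polynomial of degree at most $D$, so on the rows of $A$ it is a linear function of $\Phi(r)$. It vanishes on every retained row, and hence on every row. But $p(r^*)\ne0$, a contradiction.

So Reduction rule~\ref{rr:rows} preserves both the answer and the real rank. Applying it once more, to the transpose of the reduced matrix, bounds the number of columns.
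\qed\end{proof}

We turn to \WECP. Here the input prescribes the inner products between the unknown vectors. We show that, apart from a few exceptions, this leaves each vector only one candidate value. The exceptions arise because the input does not prescribe the inner product of a vector with itself.

\begin{theorem}\label{thm:wecp}
\WECP{} has a kernel with $O(k^3)$ vertices. The kernel either rejects or outputs an induced subgraph with the original weights and the original budget.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $G$. For distinct vertices $u$ and $v$, put $W[u,v]=w(uv)$ if they are adjacent and $W[u,v]=0$ otherwise. The diagonal of $W$ is undefined. A \emph{labelling} of a set $S\subseteq V$ assigns a vector $b_v\in\{0,1\}^k$ to each $v\in S$ such that
\[
\ip{b_u}{b_v}=W[u,v]\qquad\text{for all distinct }u,v\in S .
\]
The instance induced by $S$ is a yes-instance exactly when $S$ has a labelling: the $j$th clique consists of the vertices with $b_v(j)=1$.

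\begin{reductionrule}\label{rr:weight}
If some weight exceeds $k$, reject.
\end{reductionrule}

Next we grow two disjoint vertex sets $R$ and $C$, both initially empty. While there are distinct vertices $u,v\notin R\cup C$ for which $W[R\cup\{u\},C\cup\{v\}]$ is nonsingular, we add $u$ to $R$ and $v$ to $C$. No diagonal entry of $W$ occurs in these matrices.

\begin{reductionrule}\label{rr:rank}
If $|R|>k$, reject.
\end{reductionrule}

This is sound, because a labelling factors the nonsingular matrix $W[R,C]$ with inner dimension $k$.

Let $O=V\setminus(R\cup C)$. The \emph{profile} of $v\in O$ is the row vector $\pi_v=(W[v,t])_{t\in R\cup C}$. On vectors indexed by $R\cup C$, define the bilinear form
\[
\beta(\pi,\pi')=\pi|_C\;W[R,C]^{-1}\,(\pi'|_R)^{\mathsf T}.
\]
For distinct $u,v\in O$, the determinant of $W[R\cup\{u\},C\cup\{v\}]$ equals
$\det W[R,C]\cdot\bigl(W[u,v]-\beta(\pi_u,\pi_v)\bigr)$.
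Since $R$ and $C$ cannot be extended, we obtain
\begin{equation}\label{eq:beta}
W[u,v]=\beta(\pi_u,\pi_v)\qquad\text{for all distinct }u,v\in O .
\end{equation}

Let $\Phi(v)$ list the entries of $\pi_v$ and all products of two of these entries, including squares. It has at most $2k^2+3k$ coordinates.

\begin{reductionrule}\label{rr:mark}
For $i=1,\dots,k+1$, let $O_i=O\setminus(Y_1\cup\dots\cup Y_{i-1})$, and choose $Y_i\subseteq O_i$ such that the vectors $\Phi(y)$ with $y\in Y_i$ form a basis of the span of $\{\Phi(v):v\in O_i\}$. Delete every vertex outside $S=R\cup C\cup Y_1\cup\dots\cup Y_{k+1}$.
\end{reductionrule}

All these steps take polynomial time, and $|S|\le2k+(k+1)(2k^2+3k)$. By Reduction rule~\ref{rr:weight}, the output has $O(k^6\log k)$ bits. A labelling of $V$ restricts to a labelling of $S$. We must show that a labelling $(b_v)_{v\in S}$ extends to $V$.

Let $O'=S\cap O$. Call $v\in O'$ \emph{irregular} if $\ip{b_v}{b_v}\ne\beta(\pi_v,\pi_v)$.

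\begin{claim}
At most $k$ vertices are irregular.
\end{claim}

\begin{proof}
Let $M$ be the matrix of the inner products $\ip{b_u}{b_v}$ with $u\in R\cup O'$ and $v\in C\cup O'$. Its rank is at most $k$. Its blocks $M[R,C]$, $M[R,O']$ and $M[O',C]$ agree with $W$. Hence the Schur complement of $M[R,C]$ in $M$ has the entries $\ip{b_u}{b_v}-\beta(\pi_u,\pi_v)$ for $u,v\in O'$. By (\ref{eq:beta}), this Schur complement is diagonal. Its rank is at most that of $M$, so at most $k$ of its diagonal entries are nonzero.
\end{proof}

The sets $Y_1,\dots,Y_{k+1}$ are disjoint, so one of them, say $Y$, has no irregular vertex. Together with (\ref{eq:beta}), this gives
\begin{equation}\label{eq:regular}
\ip{b_y}{b_v}=\beta(\pi_y,\pi_v)\qquad\text{for all }y\in Y\text{ and }v\in O',
\end{equation}
including the case $v=y$.

\begin{claim}
There is a linear map $\Lambda$ with $\Lambda(\pi_y)=b_y$ for every $y\in Y$.
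\end{claim}

\begin{proof}
It suffices to show that every linear relation among the profiles also holds among the labels. Suppose that $\sum_{y\in Y}\alpha_y\pi_y=0$, and let $e=\sum_{y\in Y}\alpha_yb_y$. By (\ref{eq:regular}) and bilinearity, $\ip{e}{e}=\beta(0,0)=0$. Hence $e=0$.
\end{proof}

Now let $u$ be a deleted vertex. It belongs to every $O_i$, so $\Phi(u)=\sum_{y\in Y}\alpha_y\Phi(y)$ for some numbers $\alpha_y$. In particular, $\pi_u=\sum_y\alpha_y\pi_y$. We define
\[
b_u=\Lambda(\pi_u)=\sum_{y\in Y}\alpha_yb_y .
\]

We first check that $b_u$ is a $0/1$ vector. Let $\Lambda_j$ be the $j$th coordinate of $\Lambda$. The quantity $\Lambda_j(\pi_v)^2-\Lambda_j(\pi_v)$ is a linear function of $\Phi(v)$. It vanishes for every $v\in Y$, because $b_v(j)\in\{0,1\}$. It therefore vanishes for $u$, and so $b_u(j)\in\{0,1\}$.

It remains to check the inner product of $b_u$ with $b_v$ for each vertex $v\ne u$.
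\begin{itemize}
\item If $v\in R\cup C$, then $\ip{b_u}{b_v}=\sum_y\alpha_yW[y,v]$. This is the entry of $\pi_u$ at $v$, which is $W[u,v]$.
\item If $v\in O'$, then (\ref{eq:regular}) gives $\ip{b_u}{b_v}=\beta(\pi_u,\pi_v)$. This equals $W[u,v]$ by (\ref{eq:beta}).
\item If $v$ is also deleted, expand both $b_u$ and $b_v$ over $Y$. Again (\ref{eq:regular}) gives $\ip{b_u}{b_v}=\beta(\pi_u,\pi_v)$, which equals $W[u,v]$.
\end{itemize}
Thus the extension is a labelling of $V$, and Reduction rule~\ref{rr:mark} is sound.
\qed\end{proof}

In \textsc{Exact Weighted Clique Decomposition} \citep{CGIPS21}, the edges and some of the vertices carry weights, which we take to be rational. One seeks at most $k$ cliques with positive weights $\gamma_1,\dots,\gamma_k$ such that the weight of each edge, and of each weighted vertex, is the total weight of the cliques that contain it.

\begin{corollary}\label{cor:ewcd}
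In polynomial time, an instance of \textsc{Exact Weighted Clique Decomposition} can be either rejected or reduced to an equivalent induced subinstance with $O(k^3)$ vertices.
\end{corollary}

\begin{proof}
Omit Reduction rule~\ref{rr:weight}, and use the inner product $\ip{b}{b'}=\sum_j\gamma_jb(j)b'(j)$ given by the solution under consideration. The rest of the preceding proof uses only that the inner product is a positive definite form on $\mathbb R^k$. Its first claim holds for every set $S$ that contains $R\cup C$.

A vertex weight prescribes the value $\ip{b_v}{b_v}$. If the weight of $v\in O$ differs from $\beta(\pi_v,\pi_v)$, then $v$ is irregular in every solution. We reject if there are more than $k$ such vertices, and otherwise we add them all to $S$. For a deleted vertex $u$, expanding $b_u$ over $Y$ gives $\ip{b_u}{b_u}=\beta(\pi_u,\pi_u)$. This is the weight of $u$, if it has one.
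\qed\end{proof}

Corollary~\ref{cor:ewcd} bounds the number of vertices. It does not bound the bit length of the weights, which are left unchanged.

\section{Conclusion and Future Work}

We have shown that \BP{} has no polynomial kernel unless \caveat, and that the same is true of the nonnegative rank of $0/1$ matrices. The hard instances need a budget well above the real rank: every constant bound on the excess gives a polynomial kernel. The symmetric problem, \WECP, has a polynomial kernel without any such restriction.

Three questions remain. For excess $\delta\ge2$, the best exponent of a kernel lies between $\delta+1$ and $2^{\delta+2}$, and we do not know whether it is linear in $\delta$. Our reductions guarantee only an additive gap of one, so they do not exclude polynomial kernels that preserve the binary rank up to a constant factor. Finally, it would be interesting to know whether \WECP{} has a kernel with $O(k^2)$ vertices, as its unweighted case does.

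\end{document}
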